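\documentclass[a4paper]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]

\def\fr{\mathfrak}
\def\li{\langle}
\def\ri{\rangle}
\newcommand{\M}{\mathcal{M}_\Sigma}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Moduli spaces of flat connections and the trapezoid rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\v Severa expressed the symplectic form on the moduli space of flat connections over a surface with Lagrangian boundary conditions as a product of holonomies in a centrally extended group. We give a short proof of his formula, using Stokes' theorem on a polygon and no infinite-dimensional bundles. The formula is the trapezoid rule for a boundary integral. The rule is exact because its errors vanish on the boundary arcs and cancel along the cuts.
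\end{abstract}

\section{Introduction}

Let $G$ be a Lie group whose Lie algebra $\fr g$ carries an invariant, possibly indefinite, inner product. Let $\Sigma$ be an oriented surface whose boundary is divided into arcs labelled by Lagrangian subalgebras of $\fr g$. The flat connections obeying these boundary conditions have a moduli space $\M$, with a symplectic form $\omega$ of the type introduced by Atiyah--Bott \cite{AB} and Goldman \cite{G}. If $\Sigma$ is cut open to a polygon and $\gamma_1,\dots,\gamma_n$ are the holonomies along its sides, then by a theorem of \v Severa \cite[Theorem 3.1]{S}
$$(1,\omega)=(\gamma_1,0)\cdots(\gamma_n,0)$$
in an extension of the group of maps $\M\to G$ by 2-forms.

The proof in \cite{S}, of which Loizides \cite{Lo} gives a detailed account, views a family of flat connections as one connection with an infinite-dimensional structure group. It lifts this connection to a central extension, identifies $\omega$ with the integral of the curvature of the lift, and converts the integral to a holonomy.

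We shall prove the theorem one pair of tangent vectors at a time. On the polygon, two tangent vectors become two $\fr g$-valued functions $u$ and $v$, and the value of $\omega$ is the symplectic area $\oint\li u,dv\ri$ enclosed by the curve $(u,v)$ in $\fr g\oplus\fr g$. The product of holonomies computes the area of the straight polygon with the same vertices. The two areas differ by one lens for each side:
$$
\begin{tikzpicture}[very thick,line join=round]
\fill[lime!30!white] (0,0)--(1.5,-0.5)--(3,0)
  ..controls (3.9,0.4) and (3.9,1.2)..(3,1.6)--(1.5,2.1)--(0,1.6)
  ..controls (0.9,1.2) and (0.9,0.4)..(0,0);
\draw[red] (0,0)--(1.5,-0.5) (1.5,2.1)--(0,1.6);
\draw[blue] (1.5,-0.5)--(3,0) (3,1.6)--(1.5,2.1);
\draw (3,0)..controls (3.9,0.4) and (3.9,1.2)..(3,1.6);
\draw (0,0)..controls (0.9,0.4) and (0.9,1.2)..(0,1.6);
\draw[thin,dashed] (0,0)--(0,1.6) (3,0)--(3,1.6);
\node at (0.3,0.8) {$-$};
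\node at (3.3,0.8) {$+$};
\foreach \x in {(0,0),(1.5,-0.5),(3,0),(3,1.6),(1.5,2.1),(0,1.6)}
  \fill \x circle (0.04cm);
\end{tikzpicture}
$$
The lens of a boundary arc is isotropic, so it has no area. The two lenses of a cut are congruent and have opposite signs. This is the whole proof; it is written out in Section \ref{sec:proof}.

Taking primitives on a polygon and applying Stokes' theorem is the classical method of Riemann's bilinear relations; see Takhtajan \cite{T} for a version with twisted coefficients. The closest precedent is the computation of Alekseev and Malkin \cite[Section 3]{AM} for closed surfaces with marked points. They reduce $\omega$ to the same boundary integral, and their answer contains a sum like \eqref{shoelace} below. They then evaluate the contribution of each pair of sides and rearrange the resulting terms. A related formula is due to Alekseev, Malkin and Meinrenken \cite[Section 9]{AMM}. What we add is to subtract the trapezoid approximation \emph{before} pairing the sides, so that no integral along a side has to be evaluated. The remainders play the role of the central terms that cancel in \v Severa's proof.

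The final section is not used in the proof of the formula. It verifies the background facts (smoothness of $\M$, existence of $\omega$, closedness, non-degeneracy), so that no result of \cite{S} has to be assumed.

\section{Colored surfaces and flat connections}\label{sec:setting}

We use the definitions of \cite{S}. The Lie group $G$ is connected, and $\li,\ri$ is a non-degenerate $\Ad$-invariant symmetric bilinear form on $\fr g$. The surface $\Sigma$ is compact and oriented, has non-empty boundary, and has at least one corner on each boundary circle. The corners divide $\partial\Sigma$ into arcs. Each arc $a$ is \emph{colored} by a subalgebra $\fr h_{(a)}=\fr h_{(a)}^\perp$ of $\fr g$, with connected Lie subgroup $H_{(a)}$, and the two subalgebras meeting at any corner have zero intersection. We take $\Sigma$ connected, since under disjoint union the moduli spaces multiply and the forms add.

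Cut $\Sigma$ along smooth paths between corners so as to obtain a polygon $D$. Number its vertices $z_0,z_1,\dots,z_n=z_0$ following the boundary orientation, and let $s_k$ be the side from $z_{k-1}$ to $z_k$. A side is either an arc, or one of the two \emph{paired} sides produced by a cut. Paired sides run through their cut in opposite directions.

The moduli space $\M$ consists of all $(\gamma_1,\dots,\gamma_n)\in G^n$ such that
\begin{enumerate}
\item $\gamma_k\in H_{(a)}$ when $s_k$ is the arc $a$,
\item $\gamma_l=\gamma_k^{-1}$ when $s_k$ and $s_l$ are paired,
\item $\gamma_1\cdots\gamma_n=1$.
\end{enumerate}

A \emph{colored bundle} is a principal $G$-bundle $P\to\Sigma$, not necessarily trivial, with an $H_{(a)}$-reduction $P_{(a)}$ over each arc and a point $p_z$ over each corner $z$, lying in both adjacent reductions. A connection is \emph{colored} if it restricts to a connection on each $P_{(a)}$. An $\Ad_P$-valued 1-form is \emph{colored} if its pullback to each arc $a$ has values in $\Ad_{P_{(a)}}$.

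The holonomy along a path from a corner $z$ to a corner $z'$ is the element $\gamma\in G$ such that $p_{z'}=p\gamma$, where $p$ is the parallel transport of $p_z$. Holonomies of consecutive paths thus multiply from left to right. For a flat colored connection, the holonomies along the sides form a point of $\M$. Every point arises in this way: take the flat bundle, framed at the corners, with the given monodromy, and obtain $P_{(a)}$ by transporting $p_zH_{(a)}$ along $a$ from its initial corner $z$.

\section{The symplectic form as a product of holonomies}

\subsection{The 2-form on the moduli space}

For $\fr g$-valued 1-forms we write
$$\li\alpha\wedge\beta\ri(X,Y)=\li\alpha(X),\beta(Y)\ri-\li\alpha(Y),\beta(X)\ri,$$
so that $\li\alpha\wedge\alpha\ri=0$.

Let $A$ be a flat colored connection with holonomies $m\in\M$. A $d_A$-closed colored 1-form $\alpha$ \emph{represents} the vector $X\in T_m\M$ if $X$ is the derivative at $t=0$ of the holonomies of $A+t\alpha$ along the sides. The symplectic form is defined by
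\begin{equation}\label{AB}
\omega(X,Y)=\int_\Sigma\li\alpha\wedge\beta\ri,
\end{equation}
where $\alpha$ and $\beta$ represent $X$ and $Y$. In particular, if $m\mapsto A_m$ is a local smooth family of flat colored connections with holonomies $m$, one can take for $\alpha$ and $\beta$ its derivatives along $X$ and $Y$. Our proof applies to any choice of $P,A,\alpha,\beta$, and so it also shows that \eqref{AB} does not depend on this choice.

\subsection{The product formula}

Following \cite{S}, we multiply pairs consisting of a smooth map $\M\to G$ and a 2-form on $\M$ by the rule
\begin{equation}\label{product}
(g,\lambda)(h,\nu)=\bigl(gh,\ \lambda+\nu+\tfrac12\li g^{-1}dg\wedge dh\,h^{-1}\ri\bigr).
\end{equation}
This is the group denoted there by $\tilde G_{\mathit{big}}(\M)$. We regard each $\gamma_k$ as a map $\M\to G$.

\begin{thm}[\v Severa]\label{thm:main}
For every colored surface and every way of cutting it to a polygon,
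$$(1,\omega)=(\gamma_1,0)(\gamma_2,0)\cdots(\gamma_n,0).$$
\end{thm}

\subsection{The product formula (proof)}\label{sec:proof}

\begin{proof}
\emph{Step 1: the product.}
Put $g_k=\gamma_1\cdots\gamma_k$ and $\theta_k=dg_k\,g_k^{-1}$, so that $g_0=g_n=1$ and
\begin{equation}\label{increment}
\theta_k-\theta_{k-1}=\Ad_{g_{k-1}}(d\gamma_k\,\gamma_k^{-1}).
\end{equation}
Multiply the factors from left to right. By \eqref{product}, \eqref{increment} and invariance, the $k$th factor adds the 2-form $\frac12\li\theta_{k-1}\wedge(\theta_k-\theta_{k-1})\ri=\frac12\li\theta_{k-1}\wedge\theta_k\ri$. The theorem therefore says that
\begin{equation}\label{shoelace}
\omega=\frac12\sum_{k=1}^n\li\theta_{k-1}\wedge\theta_k\ri.
\end{equation}

\smallskip
\emph{Step 2: primitives.}
Fix $A$, $\alpha$, $\beta$ as in \eqref{AB}. Pull $P$ back to $D$ and trivialize it by the $A$-parallel section $\sigma$ with $\sigma(z_0)=p_{z_0}$. Then $p_{z_k}=\sigma(z_k)g_k$. In this trivialization $A=0$, so $\alpha=du$ and $\beta=dv$ for functions $u,v:D\to\fr g$ vanishing at $z_0$. Their values at the vertices are
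\begin{equation}\label{periods}
u_k:=u(z_k)=\theta_k(X),\qquad v_k:=v(z_k)=\theta_k(Y).
\end{equation}
Indeed, along the path $s_1\cdots s_k$ the $(A+t\alpha)$-parallel section starting at $p_{z_0}$ is $\sigma f_t^{-1}$, where $f_t^{-1}df_t=t\,du$ and $f_t(z_0)=1$. The holonomy along this path is thus $f_t(z_k)g_k$. Differentiating at $t=0$, where $f_0=1$, gives $\dot f=u$ and hence $dg_k(X)=u_kg_k$. The same holds for $v$ and $Y$.

\smallskip
\emph{Step 3: the trapezoid rule.}
Let $\bar u_k=\frac12(u_{k-1}+u_k)$. By Stokes' theorem,
$$\omega(X,Y)=\int_{\partial D}\li u,dv\ri=\sum_k\li\bar u_k,v_k-v_{k-1}\ri+\sum_k e_k,
\qquad e_k=\int_{s_k}\li u-\bar u_k,dv\ri.$$
We claim that the errors $e_k$ add up to zero.

Suppose that $s_k$ is an arc $a$. The parallel section $\sigma g_{k-1}$ starts in $P_{(a)}$ at $z_{k-1}$, and so it stays in $P_{(a)}$ along $s_k$. Since $\alpha$ and $\beta$ are colored, $du$ and $dv$ take values along $s_k$ in the fixed isotropic subspace $\Ad_{g_{k-1}}\fr h_{(a)}$. Then so does $u-\bar u_k$, and $e_k=0$.

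Suppose that $s_k$ and $s_l$ are paired, and identify both with their cut. The two restrictions of $\sigma$ are parallel, so $\sigma|_{s_k}=\sigma|_{s_l}\,c$ for a constant $c\in G$. Hence $du|_{s_l}=\Ad_c du|_{s_k}$ and $dv|_{s_l}=\Ad_c dv|_{s_k}$. Subtracting the mean of the end values removes the constant of integration, so also $(u-\bar u_l)|_{s_l}=\Ad_c(u-\bar u_k)|_{s_k}$. By invariance, $e_k$ and $e_l$ are integrals of the same 1-form. The orientations are opposite, and $e_k+e_l=0$.

This proves the claim. Since the terms $\li u_k,v_k\ri-\li u_{k-1},v_{k-1}\ri$ telescope, we obtain
\begin{equation}\label{trapezoid}
\omega(X,Y)=\sum_k\li\bar u_k,v_k-v_{k-1}\ri=\frac12\sum_k\bigl(\li u_{k-1},v_k\ri-\li v_{k-1},u_k\ri\bigr).
\end{equation}
By \eqref{periods}, this is \eqref{shoelace} evaluated on $(X,Y)$.
\end{proof}

\subsection{Examples}

Color the sides of a square alternately by two transverse Lagrangian subalgebras, and write the holonomies as $r_1,b_1,r_2^{-1},b_2^{-1}$. Then $g_1=r_1$, $g_2=r_1b_1=b_2r_2$ and $g_3=b_2$. Only two terms of \eqref{shoelace} survive, and they give
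$$\omega=\tfrac12\li r_1^{-1}dr_1\wedge db_1\,b_1^{-1}\ri-\tfrac12\li b_2^{-1}db_2\wedge dr_2\,r_2^{-1}\ri.$$
This is the form on the Lu--Weinstein double groupoid \cite{LW}, as computed in \cite{S}.

The proof used nothing about the colors except that they are isotropic. It also did not use that the two sides of a cut belong to the same polygon. For a decomposition into several polygons, with $P$ framed at all vertices, it therefore expresses \eqref{AB} as the sum of the forms \eqref{shoelace} of the pieces. For a triangulated closed surface this is, up to conventions, Weinstein's formula \cite{W} as recalled in \cite[Section 1]{LS}.

\section{Closedness and non-degeneracy}

The facts in this section are known. In \cite{S} non-degeneracy is deduced from Poincar\'e--Verdier duality, and finite-dimensional treatments based on Dirac geometry are given by Li-Bland and \v Severa \cite{LS} and by Meinrenken \cite{M}. We check them directly in the notation above.

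\subsection{Tangent spaces}

Let $N$ be the product of Lie groups defined by conditions (1) and (2) of Section \ref{sec:setting}. The maps $g_k$ and the forms $\theta_k$ make sense on $N$, and $\M=g_n^{-1}(1)$. Fix $m\in\M$. By \eqref{increment}, the forms $\theta_k-\theta_{k-1}$ identify $T_mN$ with the space $W$ of all $(y_k)\in\fr g^n$ such that
\begin{align*}
y_k&\in\Ad_{g_{k-1}}\fr h_{(a)}&&\text{when $s_k$ is the arc $a$,}\\
y_l&=-\Ad_{c_{kl}}y_k&&\text{when $s_k$ and $s_l$ are paired,}
\end{align*}
where $c_{kl}=g_{l-1}g_k^{-1}=g_lg_{k-1}^{-1}$. The differential of $g_n$ becomes $(y_k)\mapsto\sum y_k$. As the colors are Lagrangian, $W^\perp\subset\fr g^n$ is given by the same conditions with the minus sign deleted. We need the following observation.

\smallskip
\noindent$(*)$ \emph{If $w_0,\dots,w_n=w_0$ are elements of $\fr g$ with $(w_k-w_{k-1})\in W$ and $(w_k+w_{k-1})\in W^\perp$, then they all vanish.}
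\smallskip

To see this, put $\xi_k=\Ad_{g_k}^{-1}w_k$, and add and subtract the two sets of conditions. For paired sides we get $\xi_l=\xi_{k-1}$ and $\xi_{l-1}=\xi_k$, so $\xi_k$ depends only on the corner of $\Sigma$ under $z_k$. For an arc $a=s_k$ we get $\xi_{k-1},\xi_k\in\fr h_{(a)}$, using $\gamma_k\in H_{(a)}$. The value at a corner thus lies in both adjacent subalgebras, and is zero.

Let $\Delta\subset\fr g^n$ be the diagonal. Applied to constant sequences, $(*)$ gives $W^\perp\cap\Delta=0$, which means that $g_n$ is a submersion at $m$. Hence $\M$ is a manifold and $T_m\M=W\cap\Delta^\perp$.

\subsection{Existence of representatives}

Given $X\in T_m\M$, put $u_k=\theta_k(X)$. Near each side $s_k$ choose a smooth function $\chi_k$ equal to $0$ near $z_{k-1}$ and to $1$ near $z_k$. For paired sides, let $\chi_k$ and $1-\chi_l$ come from one smooth function defined near the interior of the cut. Choose a smooth $u:D\to\fr g$ equal to $u_{k-1}+\chi_k(u_k-u_{k-1})$ near each $s_k$.

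The form $du$ vanishes near the vertices. The constant $c$ of Step 3 is $c_{kl}$, because $p_{z_k}=p_{z_{l-1}}$. So the condition $(u_k-u_{k-1})\in W$ says that $du$, read in the trivialization $\sigma$, glues to a smooth $d_A$-closed colored form on $\Sigma$. By the computation in Step 2, this form represents $X$. Thus \eqref{AB} is defined for all $X$ and $Y$, and by \eqref{shoelace} it is a smooth 2-form.

\subsection{The form is symplectic}

Suppose that $\omega(X,\cdot)=0$. By \eqref{trapezoid}, the sequence $(\bar u_k)$ is orthogonal to $W\cap\Delta^\perp$, so $(\bar u_k-\zeta)\in W^\perp$ for some $\zeta\in\fr g$. Applying $(*)$ to $w_k=u_k-\zeta$ shows that all the $u_k$ are equal, that is, $X=0$.

Finally, for a $\fr g$-valued 1-form $\theta$ put $\tau(\theta)=\li[\theta\wedge\theta]\wedge\theta\ri$. This is the cubic form of a symmetric trilinear map. Expanding the cube and using $d\theta_k=\frac12[\theta_k\wedge\theta_k]$ gives the Polyakov--Wiegmann identity
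$$6\,d\li\theta_{k-1}\wedge\theta_k\ri=\tau(\theta_k-\theta_{k-1})-\tau(\theta_k)+\tau(\theta_{k-1}).$$
By \eqref{shoelace} and \eqref{increment}, $12\,d\omega=\sum_k\tau(d\gamma_k\,\gamma_k^{-1})$. The term of an arc vanishes because its color is an isotropic subalgebra. The terms of paired sides cancel because $d\gamma_l\,\gamma_l^{-1}=-\Ad_{\gamma_k}^{-1}(d\gamma_k\,\gamma_k^{-1})$. Hence $d\omega=0$.

\end{document}
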